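\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[RDS for SEEs by a single contraction estimate]
{Random dynamical systems for stochastic evolution equations with fractional
noise, $H\in(1/3,1/2]$, by a single contraction estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic PDEs, fractional Brownian motion, pathwise solutions,
random dynamical systems}

\begin{document}

\begin{abstract}
We study the equation
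\[
 du=Au\,dt+G(u)\,d\omega,\qquad u(0)=u_0,
\]
in a separable Hilbert space $V$, for a trace class fractional Brownian motion
$\omega$ with Hurst parameter $H\in(1/3,1/2]$. Garrido-Atienza, Lu and
Schmalfu{\ss} showed that it has a unique global path--area solution for every
$u_0\in V$ and that it generates a random dynamical system. We give a short
proof under the same hypotheses. It rests on one estimate for classical
integrals, which makes the Picard map a contraction on the whole of $[0,T]$.
No local solutions are constructed or concatenated.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stochastic evolution equation (SEE)
\begin{equation}\label{see}
 du=Au\,dt+G(u)\,d\omega,\qquad u(0)=u_0\in V,
\end{equation}
understood in the mild sense,
\begin{equation}\label{mild}
 u(t)=S(t)u_0+\int_0^tS(t-r)G(u(r))\,d\omega(r).
\end{equation}
Here $A$ generates an analytic semigroup $S$ on the Hilbert space $V$, the path
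$\omega$ is H\"older continuous with exponent $\beta'\in(1/3,1/2)$, and $G$ is a
bounded smooth coefficient with range in $D((-A)^\kappa)$, where
$\kappa+\beta'>1$. It\^o theory solves such equations outside null sets that
depend on $u_0$. A random dynamical system in the sense of Arnold \cite{Arn}
needs one null set for all $u_0$, and hence a pathwise theory.

\smallskip
Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS16} proved that \eqref{mild} has
a unique global path--area solution and that this solution defines a random
dynamical system. They start from the local theory of \cite{GLS15}, which is
built on the fractional calculus of Hu and Nualart \cite{HN09}. Its estimates are
quadratic in the solution. They therefore let the solution regularize, solve
again in a second phase space on intervals with lengths proportional to $1/i$,
and concatenate. Hesse and Neam\c{t}u \cite{HN19,HN20} gave a rough path
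treatment that needs less smoothing from $G$. It uses a sewing lemma adapted to
$S$, four auxiliary operator-valued processes, a local existence theorem, an a
priori bound and a concatenation. The approach of \cite{GHN,HN22}, for finite
dimensional noise and coefficients acting on a scale of spaces, also goes from
local to global solutions.

\smallskip
We prove the results of \cite{GLS16}, stated below as Theorems \ref{global} and
\ref{rds}, without any local theory. Two observations make this possible. First,
the condition $\kappa+\beta'>1$ turns the convolution in \eqref{mild} into
$\int G(u)\,d\omega$ plus a \emph{Lipschitz} path, so the semigroup drops out of
the rough part of the problem. Second, it is enough to measure increments over
intervals $[s,t]$ with $t-s\le\min(s,\delta)$. There the singularity of
$S(t)u_0$ at $t=0$ plays no role, and every nonlinear term gains a factor
$\delta^{\beta'}$. Adding up such intervals produces a large factor
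$\delta^{\beta'-1}$, but only in the Lipschitz path, whose increments are then
again $O(\delta^{\beta'})$. For small $\delta$ the Picard map is thus a
contraction on all of $[0,T]$, and the quadratic terms do no harm. The same
estimate gives the a priori bound, existence, uniqueness and the convergence of
classical solutions. The cocycle property passes to the limit.

\smallskip
The individual tools are known. Lemma \ref{sew} is the easy half of the sewing
lemma \cite{Gub,FP}. The integration by parts in Lemma \ref{conv} is classical
and is used in \cite{GLSa,HN20}. For the related passage from mild to integral
solutions of linear rough equations, see \cite{ALT}. Exponentially weighted norms
of increments shorter than $\delta$ are taken from Bailleul and Gubinelli
\cite{BG}, who solve linear rough equations with them. For $H>1/2$, exponential
weights appear in \cite{MN,CGGS}. Estimating smooth equations in rough path norms
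and passing to the limit goes back to Lyons \cite{Lyo}. Our contribution is the
combination of these tools in Theorem \ref{key}. We do not reach the wider range
of $\kappa$ in \cite{HN20}.

\smallskip
Section \ref{s2} fixes notation and proves two elementary lemmas. Section
\ref{s3} contains the contraction estimate. The global solution is obtained in
Section \ref{s4} and the random dynamical system in Section \ref{s5}. Section
\ref{s6}, on which these proofs do not depend, checks that our solutions are
those described in \cite{GLS16} by fractional derivatives. Section \ref{s7}
gives an example.

\section{Preliminaries}\label{s2}

Let $V$ be a separable Hilbert space and let $-A$ be positive and self-adjoint
with compact inverse. We denote its eigenvalues by $\lambda_i$, an orthonormal
basis of eigenvectors by $(e_i)$, and put $V_\sigma=D((-A)^\sigma)$. We write
$|\cdot|$ for the norms of $V$ and of the Hilbert tensor product $V\otimes V$,
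and $|\cdot|_\sigma$ for the norm of $V_\sigma$. By the spectral theorem,
\begin{equation}\label{sg}
 |A^jS(t)x|\le t^{\sigma-j}|x|_\sigma\quad(j=0,1,2,\ 0\le\sigma\le j),\qquad
 |S(t)x-S(s)x|\le\frac{t-s}{s}|x|
\end{equation}
for $0<s\le t$. Throughout,
\begin{equation}\label{par}
 1/3<\beta<\beta'<1/2,\qquad 1-\beta'<\kappa\le1 .
\end{equation}

The map $G:V\to L_2(V,V_\kappa)$ is bounded and has three bounded continuous
Fr\'echet derivatives. As in \cite{GLS16}, $DG$ is read as a map into
$L_2(V\otimes V,V_\kappa)$, and the bounds on $DG$ and its two derivatives refer
to this space. Taylor's formula with integral remainder gives
\begin{gather*}
 G(b)-G(a)=G_1(a,b)(b-a),\qquad DG(b)-DG(a)=G_2(a,b)(b-a),\\
 G(b)-G(a)-DG(a)(b-a)=G_3(a,b)(b-a,b-a).
\end{gather*}
All that we use is that $G,DG,G_1,G_2,G_3$ are bounded and Lipschitz continuous.
An operator $E$ on $V$ acts on $V\otimes V$ as $E\otimes\id$.

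The increments of a path are $u_{st}=u(t)-u(s)$, and $|||u|||_{\beta'}$ is its
H\"older seminorm. For a function $Z_{st}$ of two times $s\le t$ we put
$\|Z\|_{2\beta'}=\sup|Z_{st}|/(t-s)^{2\beta'}$, and we call
\[
 Z_{srt}=Z_{st}-Z_{sr}-Z_{rt},\qquad s\le r\le t,
\]
its \emph{defect}. The phase space of \cite{GLS16} lies in the Banach space $W$
of pairs $U=(u,v)$, with $u\in C([0,T];V)$ and $v_{st}\in V\otimes V$ continuous
on $0<s\le t\le T$, for which
\[
 \|U\|_W=\sup_t|u(t)|+\sup_{s<t}\frac{s^\beta|u_{st}|}{(t-s)^\beta}
 +\sup_{s<t}\frac{s^\beta|v_{st}|}{(t-s)^{\beta+\beta'}}<\infty .
\]

\begin{lemma}\label{sew}
Let $Z$ take values in a normed space, with $Z_{st}=o(t-s)$ uniformly on $[a,b]$.
If $|Z_{srt}|\le K(t-s)^\nu$ on $[a,b]$ for some $\nu>1$, then
$|Z_{ab}|\le(1-2^{1-\nu})^{-1}K(b-a)^\nu$.
\end{lemma}

\begin{proof}
Let $\Sigma_n$ be the sum of $Z$ over the $2^n$ dyadic subintervals of $[a,b]$.
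Then $\Sigma_0=Z_{ab}$, $\Sigma_n\to0$ and
$|\Sigma_n-\Sigma_{n+1}|\le2^{n(1-\nu)}K(b-a)^\nu$.
\end{proof}

\begin{lemma}\label{conv}
Let $y:[0,T]\to V_\kappa$ be continuous and piecewise $C^1$, with $y(0)=0$, and
let $z(t)=\int_0^tS(t-r)y'(r)\,dr$. Then
\[
 z(t)=y(t)+\int_0^tAz(r)\,dr,\qquad
 |Az(t)|\le c\sup_{0\le r<t}\frac{|y_{rt}|_\kappa}{(t-r)^{\beta'}},
\]
where $c$ depends only on $T$ and $\kappa+\beta'$.
\end{lemma}

\begin{proof}
By \eqref{sg}, $AS(t-r)y'(r)$ is integrable in $r$. So $z(t)\in D(A)$, and the
identity follows from Fubini's theorem. Integration by parts gives
\[
 Az(t)=AS(t)y_{0t}-\int_0^tA^2S(t-r)y_{rt}\,dr .
\]
By \eqref{sg}, this is at most the above supremum times
$t^{\kappa+\beta'-1}+\int_0^t(t-r)^{\kappa+\beta'-2}dr$, which is bounded since
$\kappa+\beta'>1$.
\end{proof}

\section{Pathwise integrals on short intervals}\label{s3}

In this section $\omega:[0,T]\to V$ is continuous and piecewise linear, so all
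integrals are classical. For $u\in C([0,T];V)$ let
\[
 v_{st}=(u\otimes\omega)_{st}=\int_s^tu_{sr}\otimes\omega'(r)\,dr,
 \qquad \WW=\omega\otimes\omega .
\]
We call $U=(u,v)$ a \emph{classical pair} over $\omega$. The Chen equalities read
\begin{equation}\label{chen}
 v_{srt}=u_{sr}\otimes\omega_{rt},\qquad \WW_{srt}=\omega_{sr}\otimes\omega_{rt}.
\end{equation}
Two drivers are compared in the distance
$d(\omega,\tilde\omega)=|||\omega-\tilde\omega|||_{\beta'}
+\|\WW-\tilde\WW\|_{2\beta'}$. The Picard map with initial value $x\in V$ is
\[
 \tT(U,\omega,x)=(\bar u,\bar u\otimes\omega),\qquad
 \bar u(t)=S(t)x+\int_0^tS(t-r)G(u(r))\omega'(r)\,dr .
\]

Let $0<\delta\le1$. We call an interval $[s,t]\subset(0,T]$ \emph{short} if
\[
 \rho_{st}:=\frac{t-s}{\min(s,\delta)}\le1 .
\]
For any pair $U=(u,v)$ and $0\le\tau\le T$ we define
\begin{gather*}
 \|U\|_\tau=\sup_{t\le\min(\tau,\delta)}|u(t)|
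 +\sup_{[s,t]\subset(0,\tau]\text{ short}}
 \rho_{st}^{-\beta}\Big(|u_{st}|+\frac{|v_{st}|}{(t-s)^{\beta'}}\Big),\\
 \|U\|_*=\sup_{\tau\le T}e^{-\tau/\delta}\|U\|_\tau .
\end{gather*}
After time $\delta$, the quantity $\|U\|_\tau$ sees only the increments of $u$ and
not its size.

\begin{lemma}\label{norms}
\begin{itemize}
\item[(i)] Every $[s,t]\subset(0,T]$ has a partition into short intervals whose
lengths $h_i$ satisfy
$\sum_ih_i^{\beta'}\le c(t-s)^{\beta'}+\delta^{\beta'-1}(t-s)$, where $c$ depends
only on $\beta'$.
\item[(ii)] For every pair, $\|U\|_*\le\|U\|_T\le\|U\|_W$ and
$|u(t)|\le3e^{t/\delta}\|U\|_*$.
\item[(iii)] For classical pairs $U$ over $\omega$ and $\tilde U$ over
$\tilde\omega$,
\[
 \|U-\tilde U\|_W\le C\big(\|U-\tilde U\|_*+\|\tilde U\|_*\,d(\omega,\tilde\omega)\big),
\]
where $C$ depends only on $\delta$, $T$, the exponents and a bound for
$|||\omega|||_{\beta'}$.
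\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $t_0=s$ and $t_{i+1}=\min(2t_i,t_i+\delta,t)$. At most $(t-s)/\delta$ of
the lengths equal $\delta$. The others, apart from the last one, form a geometric
sequence with ratio $2$ that is bounded by $t-s$.

(ii) The first claim holds because $\rho_{st}\ge(t-s)/s$. The second is clear for
$t\le\delta$. If $k\delta<t\le(k+1)\delta$ with $k\ge1$, the points
$\delta,2\delta,\dots,k\delta,t$ bound short intervals. Hence
$|u(t)|\le\sum_{j=1}^k\|U\|_{j\delta}+\|U\|_t\le3e^{t/\delta}\|U\|_*$.

(iii) The supremum of $|u-\tilde u|$ is controlled by (ii). We have
$\rho_{st}\le(1+T/\delta)(t-s)/s$, which settles the short intervals. On the
other intervals $s\le(1+T/\delta)(t-s)$, so it remains to bound
$|v_{st}-\tilde v_{st}|/(t-s)^{\beta'}$. For the partition in (i), \eqref{chen}
gives
\[
 v_{st}=\sum_i\big(v_{t_it_{i+1}}+u_{st_i}\otimes\omega_{t_it_{i+1}}\big),
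\]
and likewise for $\tilde v$. By (ii), the $i$-th terms differ by at most
$C(\|U-\tilde U\|_*+\|\tilde U\|_*d(\omega,\tilde\omega))h_i^{\beta'}$. Now sum
with (i).
\end{proof}

A subinterval $[s,t]$ of a short interval $[a,b]$ is short, with
$\rho_{st}\le(t-s)/\min(a,\delta)$. Since $2\beta+\beta'>1$, Lemma \ref{sew} shows
for $Z_{st}=o(t-s)$ that, on the short intervals in $(0,\tau]$,
\begin{equation}\label{sewshort}
 |Z_{srt}|\le K\rho_{st}^{2\beta}(t-s)^{\beta'}\quad\text{implies}\quad
 |Z_{st}|\le cK\rho_{st}^{2\beta}(t-s)^{\beta'} .
\end{equation}
We can now prove the estimate on which the paper rests.

\begin{theorem}\label{key}
For all $T,M>0$ there is $c_0\ge1$ with the following property. Let $R\ge1$ and
$\delta=(2c_0R^3)^{-1/\beta'}$. Let $U,\tilde U$ be classical pairs over
$\omega,\tilde\omega$, with $d(\omega,0),d(\tilde\omega,0)\le M$ and
$\|U\|_T,\|\tilde U\|_T\le R$. Then for all $x,\tilde x\in V$,
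\begin{align}
 \|\tT(U,\omega,x)\|_T&\le c_0|x|+1,\label{ball}\\
 \|\tT(U,\omega,x)-\tT(\tilde U,\tilde\omega,\tilde x)\|_*
 &\le\tfrac12\|U-\tilde U\|_*+c_0|x-\tilde x|
 +(c_0|\tilde x|+1)\,d(\omega,\tilde\omega).\label{contr}
\end{align}
\end{theorem}

\begin{proof}
Until the last step $\delta\in(0,1]$ is arbitrary, and $c$ depends only on
$T,M,A,G$ and the exponents. For a quantity $F$ built from the datum
$(x,\omega,u)$, we write $\tilde F$ for the one built from
$(\tilde x,\tilde\omega,\tilde u)$, and $\Delta F=F-\tilde F$. Fix $\tau\le T$, let
$d=d(\omega,\tilde\omega)$ and put
\[
 N=\|\Delta U\|_\tau+\sup_{t\le\tau}|\Delta u(t)|,\qquad
 K=R^2(N+d),\qquad L=|\Delta x|+\delta^{\beta'}K .
\]
Unless stated otherwise, $[s,t]\subset(0,\tau]$ is short, $h=t-s$ and
$\rho=\rho_{st}$. Note that $h\le\delta\rho$ and $\rho\le1$, so
$h^{\beta'}\le\delta^{\beta'}\rho^\beta$. Differences of products are estimated by
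changing one factor at a time. The factors, taken on any subinterval of $[s,t]$,
obey the following bounds, where $\Gamma$ is any of $G,DG,G_1,G_2,G_3$ evaluated
along $u$:
\[
\begin{array}{c|ccccc}
 F&\Gamma&u_{\cdot\cdot}&v_{\cdot\cdot}&\omega_{\cdot\cdot}&\WW_{\cdot\cdot}\\ \hline
 \rule{0pt}{2.6ex}|F|,\ |\tilde F|&c&R\rho^\beta&R\rho^\beta h^{\beta'}&Mh^{\beta'}&Mh^{2\beta'}\\
 |\Delta F|&cN&N\rho^\beta&N\rho^\beta h^{\beta'}&d\,h^{\beta'}&d\,h^{2\beta'}
\end{array}
\]

\emph{Step 1: the integral without the semigroup.} Let
$y(t)=\int_0^tG(u(r))\omega'(r)\,dr$ and
\[
 Z_{st}=y_{st}-G(u(s))\omega_{st}-DG(u(s))v_{st}.
\]
Then $Z_{st}=o(t-s)$ in $V_\kappa$, because $u$ is continuous and $\omega'$ is
bounded. By \eqref{chen},
\[
 Z_{srt}=G_3(u(s),u(r))(u_{sr},u_{sr})\,\omega_{rt}+G_2(u(s),u(r))(u_{sr})\,v_{rt}.
\]
The table gives $|\Delta Z_{srt}|_\kappa\le cK\rho^{2\beta}h^{\beta'}$. By
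\eqref{sewshort}, the same bound holds for $\Delta Z_{st}$. Using the table for
the other two terms in $Z_{st}$, we get
\begin{equation}\label{y}
 |\Delta(y_{st}-G(u(s))\omega_{st})|_\kappa\le cK\rho^\beta h^{\beta'},\qquad
 |\Delta y_{st}|_\kappa\le cKh^{\beta'} .
\end{equation}

\emph{Step 2: the path.} By \eqref{y}, Lemma \ref{norms}(i) and continuity at $0$,
\[
 |\Delta y_{st}|_\kappa\le cK\big((t-s)^{\beta'}+\delta^{\beta'-1}(t-s)\big)
 \qquad\text{for all }0\le s\le t\le\tau .
\]
Lemma \ref{conv}, applied to $y$ and to $\Delta y$, therefore yields
\begin{equation}\label{split}
 \bar u(t)=S(t)x+y(t)+\int_0^tAz(r)\,dr,\qquad
 |A\Delta z|\le cK\delta^{\beta'-1}\ \text{ on }[0,\tau].
\end{equation}
In particular $|\Delta\bar u(t)|\le cL$ for $t\le\min(\tau,\delta)$. Let
$P_{st}=\bar u_{st}-G(u(s))\omega_{st}$. On short intervals, \eqref{sg}, \eqref{y}
and \eqref{split} give
\begin{equation}\label{P}
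 |\Delta P_{st}|\le\rho|\Delta x|+cK\rho^\beta h^{\beta'}+cK\delta^{\beta'-1}h
 \le cL\rho^{2\beta},
 \qquad |\Delta\bar u_{st}|\le cL\rho^\beta .
\end{equation}
We may apply \eqref{P} to the two data $(\tilde x,\tilde\omega,\tilde u)$ and
$(0,0,\tilde u)$. For them $N\le R$ and $d\le M$, and the second has $P=0$. Thus
\begin{equation}\label{Ptilde}
 |\tilde P_{st}|\le c(|\tilde x|+\delta^{\beta'}R^3)\rho^{2\beta}.
\end{equation}

\emph{Step 3: the area.} Let $\bar v=\bar u\otimes\omega$ and
$Y_{st}=\bar v_{st}-G(u(s))\WW_{st}$. Again $Y_{st}=o(t-s)$, and by \eqref{chen},
\[
 Y_{srt}=P_{sr}\otimes\omega_{rt}+G_1(u(s),u(r))(u_{sr})\,\WW_{rt}.
\]
Put $L'=L+(|\tilde x|+\delta^{\beta'}R^3)d$. From \eqref{P}, \eqref{Ptilde} and the
table we get $|\Delta Y_{srt}|\le cL'\rho^{2\beta}h^{\beta'}$. By \eqref{sewshort},
the same bound holds for $\Delta Y_{st}$. Since
$|\Delta(G(u(s))\WW_{st})|\le cKh^{2\beta'}\le cL\rho^\beta h^{\beta'}$, it follows
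that $|\Delta\bar v_{st}|\le cL'\rho^\beta h^{\beta'}$.

\emph{Step 4: conclusion.} Steps 2 and 3 show that $\bar U=(\bar u,\bar v)$
satisfies
\[
 \|\Delta\bar U\|_\tau\le c\big(|\Delta x|+(|\tilde x|+\delta^{\beta'}R^3)d
 +\delta^{\beta'}R^2N\big).
\]
For $\tau=T$ and the second datum $(0,0,u)$, this gives
$\|\bar U\|_T\le c_0(|x|+\delta^{\beta'}R^3)$. In general
$N\le4e^{\tau/\delta}\|\Delta U\|_*$ by Lemma \ref{norms}(ii). Multiplying by
$e^{-\tau/\delta}$ and taking the supremum over $\tau$, we find
\[
 \|\Delta\bar U\|_*\le c_0\big(|\Delta x|+(|\tilde x|+\delta^{\beta'}R^3)d
 +\delta^{\beta'}R^2\|\Delta U\|_*\big).
\]
The constant $c_0\ge1$ does not depend on $\delta$ or $R$. Now choose $\delta$ so
that $c_0\delta^{\beta'}R^3=1/2$.
\end{proof}

\section{Pathwise global solutions to SEEs driven by a H\"older path}\label{s4}

For piecewise linear $\omega$ and $E\in L_2(V,V_\kappa)$, the area used in
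\cite{GLS16} is
\[
 E(\omega\otimes_S\omega)_{st}=\int_s^t\int_s^qS(q-r)E\omega'(r)\otimes\omega'(q)\,dr\,dq .
\]
From now on $\omega$ is only H\"older continuous. Hypothesis {\bf(H)} consists of
the following assumptions.

\smallskip
{\bf(H1)} $H\in(1/3,1/2]$ and $1/3<\beta<\beta'<H$. We fix $\alpha$ and $\gamma$
with $1-\beta<\alpha<\min(2\beta,\frac{1+\beta}2)$ and $\alpha<\gamma<1$.

\smallskip
{\bf(H2)} $A$ and $G$ are as in Section \ref{s2}, and the embedding
$V_\kappa\subset V$ is Hilbert--Schmidt.

\smallskip
{\bf(H3)} There are piecewise linear paths $\omega_n$ such that
$(\omega_n,\omega_n\otimes_S\omega_n)$ converges to a given limit
$(\omega,\omega\otimes_S\omega)$. The first component converges in the
$\beta'$-H\"older norm on $[0,T]$, and the second in the norm
$\|\cdot\|_{2\beta'}$ with values in $L_2(L_2(V,V_\kappa),V\otimes V)$.

\smallskip
We call any such sequence an \emph{approximation} of $\omega$. Interlacing two
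approximations gives another one.

\begin{lemma}\label{area}
Every approximation is a Cauchy sequence for the distance $d$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_1$, $E_j=(e_j,\cdot)e_1$ and $\pi(a\otimes b)=(a,e_1)b$. The
$E_j$ are orthogonal in $L_2(V,V_\kappa)$ and have equal norms. So
$\Pi B=\sum_je_j\otimes\pi(E_jB)$ defines a bounded linear map from
$L_2(L_2(V,V_\kappa),V\otimes V)$ to $V\otimes V$. For piecewise linear $\eta$,
\[
 \Pi(\eta\otimes_S\eta)_{st}=\int_s^t\int_s^qe^{-\lambda(q-r)}\eta'(r)\otimes\eta'(q)\,dr\,dq .
\]
Insert $1-e^{-\lambda(q-r)}=\lambda\int_r^qe^{-\lambda(p-r)}dp$ and integrate by
parts in $r$. This gives
\[
 (\eta\otimes\eta)_{st}=\Pi(\eta\otimes_S\eta)_{st}
 +\lambda\int_s^t\Big(\eta_{sp}-\lambda\int_s^pe^{-\lambda(p-r)}\eta_{sr}\,dr\Big)
 \otimes\eta_{pt}\,dp .
\]
As $2\beta'<1$, the last term is a bounded bilinear function of
$\eta\in C([0,T];V)$ for the norm $\|\cdot\|_{2\beta'}$. Now take $\eta=\omega_n$.
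\end{proof}

Following \cite{GLS16}, let $\hat W_{0,T}$ be the set of limits in $W$ of classical
pairs $U_n=(u_n,u_n\otimes\omega_n)$, where $(\omega_n)$ is an approximation, $u_n$
is $\gamma$-H\"older continuous and $u_n(0)\in D(A)$.

\begin{lemma}\label{ext}
Let $U=\lim U_n\in\hat W_{0,T}$ as above, and let $x_n\to u_0$ in $V$. Then
\[
 \tT(U,\omega,u_0):=\lim_{n\to\infty}\tT(U_n,\omega_n,x_n)
\]
exists in $W$ and does not depend on the choice of the sequences.
\end{lemma}

\begin{proof}
Apply Theorem \ref{key} with $M\ge\sup_nd(\omega_n,0)$ and
$R\ge1+\sup_n\|U_n\|_W$, as Lemma \ref{norms}(ii) permits. By Lemma \ref{area},
the sequence is bounded and Cauchy for $\|\cdot\|_*$. By Lemma \ref{norms}(iii) it
is Cauchy in $W$. Independence of the choices follows by interlacing.
\end{proof}

A \emph{mild path--area solution} of \eqref{see} is a fixed point
$U\in\hat W_{0,T}$ of $\tT(\cdot,\omega,u_0)$. These are exactly the solutions of
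\cite{GLS16}; see Section \ref{s6}.

\begin{theorem}\label{global}
Assume {\bf(H)}, $\kappa+\beta'>1$ and $\kappa\le1$. For every $T>0$ and
$u_0\in V$ there is a unique mild path--area solution $U=(u,v)\in\hat W_{0,T}$.
Moreover, let $(\omega_n)$ be any approximation, let $x_n\to u_0$ in $V$, and let
$u_n$ be the classical solution of \eqref{mild} with driver $\omega_n$ and initial
value $x_n$. Then $(u_n,u_n\otimes\omega_n)\to U$ in $W$.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $M\ge\sup_nd(\omega_n,0)$ and $R=1+c_0\sup_n|x_n|$. For fixed
$n$, iterate $\tT(\cdot,\omega_n,x_n)$ starting from $0$. By \eqref{ball}, all
iterates satisfy $\|\cdot\|_T\le R$. Since $G$ is Lipschitz and $\omega_n'$ is
bounded, their paths converge uniformly to $u_n$, as in the usual Picard theorem.
Their areas then converge as well. So $U_n=(u_n,u_n\otimes\omega_n)$ satisfies
$\|U_n\|_T\le R$ and $U_n=\tT(U_n,\omega_n,x_n)$. Now \eqref{contr} gives
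\[
 \|U_n-U_m\|_*\le2c_0|x_n-x_m|+2R\,d(\omega_n,\omega_m).
\]
By Lemmas \ref{area} and \ref{norms}(iii), $U_n$ converges in $W$ to some $U$. By
interlacing, $U$ does not depend on $(\omega_n)$ or $(x_n)$. If we choose
$x_n\in D(A)$, the identity in \eqref{split} and Lemma \ref{conv} show that $u_n$
is Lipschitz. Hence $U\in\hat W_{0,T}$, and Lemma \ref{ext} gives
$\tT(U,\omega,u_0)=\lim U_n=U$.

\emph{Uniqueness.} Let $U=\lim U_n$ and $\tilde U=\lim\tilde U_n$ be two solutions,
where $U_n$ and $\tilde U_n$ are classical pairs over approximations $\omega_n$ and
$\tilde\omega_n$. Then $d(\omega_n,\tilde\omega_n)\to0$ by Lemma \ref{area} and
interlacing. Let $M$ bound both approximations, and let $R\ge1$ bound all
$\|U_n\|_W$ and $\|\tilde U_n\|_W$. Passing to the limit in \eqref{contr}, with
$x=\tilde x=u_0$, we get $\|U-\tilde U\|_*\le\frac12\|U-\tilde U\|_*$. Thus
$\|U_n-\tilde U_n\|_*\to0$, and $U=\tilde U$ by Lemma \ref{norms}(iii).
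\end{proof}

\section{Random dynamical systems}\label{s5}

Let $(\Omega,\fF,\PP_H,\theta)$ be the canonical metric dynamical system of a
two-sided trace class fractional Brownian motion in $V$. The elements of $\Omega$
are locally H\"older continuous paths with $\omega(0)=0$, and
$\theta_\tau\omega=\omega(\cdot+\tau)-\omega(\tau)$.

\begin{definition}
A random dynamical system over an invariant set $\Omega'\in\fF$ of full measure is
a $\bB(\RR^+)\otimes\fF\otimes\bB(V)$-measurable map
$\phi:\RR^+\times\Omega'\times V\to V$ with $\phi(0,\omega,x)=x$ and
\[
 \phi(t+\tau,\omega,x)=\phi(t,\theta_\tau\omega,\phi(\tau,\omega,x))
 \qquad\text{for all }t,\tau\ge0,\ \omega\in\Omega',\ x\in V.
\]
\end{definition}

The assumption on the noise in \cite{GLS16} is the following. Its verification for
fractional Brownian motion is the subject of \cite{GLSa}.

\smallskip
{\bf(H3$'$)} There is a random continuous field $\omega\otimes_S\omega$ on
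$\{s\le t\}$ such that:
\begin{itemize}
\item[(i)] for all $\omega$ in an invariant set $\bar\Omega$ of full measure and
all $\tau\in\RR$,
$(\theta_\tau\omega\otimes_S\theta_\tau\omega)_{st}=(\omega\otimes_S\omega)_{s+\tau,t+\tau}$;
\item[(ii)] for all $\omega$ in an invariant set $\Omega'\subset\bar\Omega$ of full
measure, {\bf(H3)} holds on every interval $[-m,m]$, with piecewise linear paths
$\omega_n$ that depend measurably on $\omega$.
\end{itemize}

\begin{theorem}\label{rds}
Assume {\bf(H1)}, {\bf(H2)}, {\bf(H3$'$)}, $\kappa+\beta'>1$ and $\kappa\le1$. The
path component $\phi(t,\omega,u_0)=u(t)$ of the solution in Theorem \ref{global}
defines a random dynamical system on $\RR^+\times\Omega'\times V$.
\end{theorem}

\begin{proof}
For piecewise linear $\eta$, let $\psi(t,\eta,x)$ be the classical solution. By
Theorem \ref{global}, $\phi(t,\omega,x)=\lim_n\psi(t,\omega_n,x)$. In particular
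$\phi$ does not depend on $T\ge t$, and $\phi(0,\omega,x)=x$. The right derivative
$\omega_n'(r)$ is measurable in $(r,\omega)$, being a limit of difference
quotients. So the Picard iterates are measurable in $(t,\omega,x)$, and so are the
pointwise limits $\psi(t,\omega_n,x)$ and $\phi(t,\omega,x)$.

Uniqueness for the classical equation gives
\[
 \psi(t+\tau,\omega_n,x)=\psi\big(t,\theta_\tau(\omega_n),\psi(\tau,\omega_n,x)\big).
\]
By {\bf(H3$'$)}, the shifted paths $\theta_\tau(\omega_n)$ form an approximation of
$\theta_\tau\omega$. Also $\psi(\tau,\omega_n,x)\to\phi(\tau,\omega,x)$. Theorem
\ref{global} allows any approximation and any convergent initial values, so letting
$n\to\infty$ proves the cocycle property.
\end{proof}

\begin{remark}\rm
The invariance and the measurability in (ii) are no restriction. Replace $\Omega'$
by the larger set of all $\omega\in\bar\Omega$ that have an approximation on every
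$[-m,m]$. This set is invariant by (i). The map
$\eta\mapsto(\eta,\eta\otimes_S\eta)$ is continuous from the separable space
$H^1_{\rm loc}(\RR;V)$ into the spaces of {\bf(H3)}, so approximations can be drawn
from one countable family of piecewise linear paths. Let $\omega_n$ be its first
member that lies within $1/n$ of $(\omega,\omega\otimes_S\omega)$ on $[-n,n]$. The
set on which all $\omega_n$ exist is the new $\Omega'$. It is measurable, and so
are the $\omega_n$.
\end{remark}

\section{Fractional pathwise integrals}\label{s6}

In \cite{GLS16} the fixed point operator is written with fractional derivatives. We
denote that version by $\tT^f$. It is defined in \cite[Section 4]{GLS15} as
follows. For a classical pair with $\gamma$-H\"older $u$, one rewrites
\begin{equation}\label{Tf}
\begin{split}
 \tT_1^f(U)(t)&=\bar u(t),\\
 \tT_2^f(U)_{st}&=(\bar u\otimes\omega)_{st}
 +\int_s^t(S(q-s)-\id)(u(s)-\bar u(s))\otimes\omega'(q)\,dq
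\end{split}
\end{equation}
by fractional integration by parts, and then uses the resulting formulas for all
$U\in\hat W_{0,T}$. We check directly that these formulas describe the limit in
Lemma \ref{ext}.

\begin{lemma}
Under the assumptions of Theorem \ref{global}, $\tT$ and $\tT^f$ have the same
fixed points in $\hat W_{0,T}$.
\end{lemma}

\begin{proof}
Let $U=\lim U_n\in\hat W_{0,T}$. It suffices to show that
$\tT^f(U_n,\omega_n,u_0)$ converges pointwise to $\tT^f(U,\omega,u_0)$. Indeed, the
last term of \eqref{Tf} is at most $C|u(s)-\bar u(s)|$ by \eqref{oS} below. Hence
$\tT_1^f=\tT_1$ on $\hat W_{0,T}$, and $\tT_2^f(U)=\tT_2(U)$ whenever $u=\tT_1(U)$.
We drop the index $n$ and use operator norms. All constants, including those in
$O(\cdot)$, are uniform in $n$.

\emph{(a) A convergence criterion.} Up to constant factors, each integral in
$\tT^f$ has one of the forms
\begin{equation}\label{forms}
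 \int_a^bD^\alpha f[r]\,\dD\xi[r]\,dr,\qquad
 \int_a^bD^{2\alpha-1}g[r]\,\dD\dD\zeta[r]\,dr,
\end{equation}
where
\[
 D^\nu f[r]=\frac{f(r)}{(r-a)^\nu}+\nu\int_a^r\frac{f^\sharp_{qr}\,dq}{(r-q)^{1+\nu}},
 \qquad
 \dD\zeta[r]=\int_0^\infty\frac{\zeta_{r,\min(r+\ell,b)}}{\ell^{2-\alpha}}\,d\ell .
\]
Here $f^\sharp$ is the increment of $f$, possibly compensated, $g^\sharp$ is the
increment of $g$, and $\dD$ acts on a path through its increments. Put
$\sigma=(r-q)/\min(q-a,b-r)$. Suppose that $f$ and $g$ are bounded and that, for
$a<q<r<p\le b$,
\begin{equation}\label{crit}
\begin{gathered}
 |f^\sharp_{qr}|\le C\sigma^{2\beta},\qquad |g_{qr}|\le C\sigma^\beta,\qquad
 |\xi_{qr}|\le C(r-q)^\beta,\\
 |\zeta_{qr}|\le C\frac{(r-q)^{2\beta}}{(q-a)^\beta},\qquad
 |\zeta_{qrp}|\le C\frac{(r-q)^\beta(p-r)^\beta}{(q-a)^\beta}.
\end{gathered}
\end{equation}
Then
\[
 |\zeta_{r,\min(r+\ell,b)}-\zeta_{q,\min(q+\ell,b)}|
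 \le C(q-a)^{-\beta}(r-q)^\beta\min(\ell,T)^\beta .
\]
For $\ell\le r-q$ this follows by bounding the two terms separately. For
$\ell>r-q$, move one endpoint at a time and use the bound on the defect. By the
inequalities for $\alpha$ in {\bf(H1)}, all inner integrals converge absolutely,
and
\begin{align*}
 |D^\alpha f[r]|&\le C\big((r-a)^{-\alpha}+(b-r)^{-2\beta}\big),&
 |\dD\xi[r]|&\le C,\\
 |D^{2\alpha-1}g[r]|&\le C\big((r-a)^{1-2\alpha}+(b-r)^{-\beta}\big),&
 |\dD\dD\zeta[r]|&\le C(r-a)^{-\beta}.
\end{align*}
Both products are integrable. By dominated convergence, the integrals
\eqref{forms} converge whenever their data converge pointwise and satisfy
\eqref{crit}.

\emph{(b) The path.} In $\tT_1^f(t)$ we have $[a,b]=[0,t]$, $f=S(t-\cdot)G(u)$,
$g=S(t-\cdot)DG(u)$, $f^\sharp_{qr}=f_{qr}-g(q)u_{qr}$, $\xi=\omega$ and $\zeta=v$.
The bounds \eqref{crit} follow from \eqref{sg}, Taylor's formula, \eqref{chen} and
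$\sup_n\|U_n\|_W<\infty$.

\emph{(c) The area.} Fix $0<s<t$. On $[s,t]$ we have $u_{qr}=O((r-q)^\beta)$ and
$v_{qr}=O((r-q)^{2\beta})$. The first integral in $\tT_2^f(U)_{st}$ has
$f=(S(\cdot-s)-\id)u(s)$, without compensation, and $\xi=\omega$. It is covered by
\eqref{sg}. The other two have $f=G(u)$, $g=DG(u)$,
$f^\sharp_{qr}=f_{qr}-g(q)u_{qr}$, $\xi(r)=(\omega\otimes_S\omega)_{rt}$ and
$\zeta=w$. To describe $w$, we use the operators
\[
 \omega_S(q,r)e=\int_q^rS(p-q)e\otimes\omega'(p)\,dp,\qquad
 S_\omega(q,r)E=\int_q^rS(r-p)E\omega'(p)\,dp
\]
of \cite{GLS15}, and put $k(r)=\omega_S(r,t)$. For $E\in L_2(V,V_\kappa)$ and
$\tilde E\in L_2(V\otimes V,V_\kappa)$, set
\[
 \tilde Ew_{qr}=-\int_q^rk(p)\tilde E(u_{qp}\otimes\omega'(p))\,dp,\qquad
 Em_{qr}=\int_q^rk_{qp}E\omega'(p)\,dp .
\]
An integration by parts and Lemma \ref{conv} give
\begin{equation}\label{oS}
 |\omega_S(q,r)e|\le C|e|(r-q)^{\beta'},\qquad S_\omega(q,r)E-E\omega_{qr}=O(r-q).
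\end{equation}
Both bounds are linear in $|||\omega|||_{\beta'}$, so $\omega_S$ and $S_\omega$
converge along the approximation. Since
$k_{qr}=-\omega_S(q,r)-k(r)(S(r-q)-\id)$ and $\kappa>\beta$, we have
$k_{qr}=O((r-q)^\beta)$ as an operator on $V_\kappa$. Splitting the integrals gives
\begin{align*}
 Em_{qr}&=E(\omega\otimes_S\omega)_{qr}
 +k(r)\big(S_\omega(q,r)E-E\omega_{qr}\big)+k_{qr}E\omega_{qr},\\
 E\xi_{qr}&=-k(q)E\omega_{qr}-Em_{qr},\qquad Em_{qrp}=k_{qr}E\omega_{rp}.
\end{align*}
The first line is the formula by which $m$, written $\omega_S(t)\otimes\omega$ in
\cite{GLS15}, is defined for rough $\omega$. Hence $m_{qr}=O((r-q)^{2\beta})$, and
$\xi$ and $m$ converge pointwise and satisfy \eqref{crit}.

Now take $E=\tilde E(u_{qr}\otimes\cdot)$. Then $\tilde Ew_{qrp}=E\xi_{rp}$, as
required in \eqref{crit}. The function $\tilde Ew_{qr}+k(q)\tilde Ev_{qr}$ is
$o(r-q)$ for each $n$, and its defect is
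\[
 -k_{qr}(E\omega_{rp}+\tilde Ev_{rp})-Em_{rp}=O((p-q)^{3\beta}).
\]
So $w_{qr}=O((r-q)^{2\beta})$ by Lemma \ref{sew}. Finally, for rough $\omega$ the
value $\tilde Ew_{ab}$ is defined by three integrals \eqref{forms}. The first has
\[
 f(r)=k(r)\tilde E(u_{ar}\otimes\cdot),\qquad
 f^\sharp_{qr}=k_{qr}\tilde E(u_{qr}\otimes\cdot),
\]
and integrator $\omega$. The other two have $(g,\zeta)=(u-u(a),m)$ and
$(g,\zeta)=(k,v)$. All of these satisfy \eqref{crit}. By (a), first $w$ and then
$\tT_2^f$ converge pointwise.
\end{proof}

\section{Example}\label{s7}

Let $V=L_2(0,1)$ and let $A$ be the Dirichlet Laplacian, so that
$\lambda_i=\pi^2i^2$. Take $\kappa=1$. Choose $b_j\in V_1$ with
$\sum_j|b_j|_1^2<\infty$ and a bounded function $g$ on $\RR$ with four bounded
derivatives, and set
\[
 G(u)h=\sum_jg((u,e_j))\,(h,e_j)\,b_j .
\]
Then $DG(u)(e_i\otimes e_j)$ vanishes for $i\ne j$ and equals $g'((u,e_j))b_j$ for
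$i=j$. The higher derivatives have the same form, so {\bf(H2)} holds. The sum
$\sum_i\lambda_i^{2(2/3-\kappa)}$ is finite and $2/3+\beta>1$, which is the
condition under which \cite{GLSa} constructs $\omega\otimes_S\omega$ for a trace
class fractional Brownian motion with covariance diagonal in $(e_i)$. Theorems
\ref{global} and \ref{rds} thus apply for every $H\in(1/3,1/2]$.

\end{document}
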